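# Plankton blooms in island wakes: A sharp threshold at the coast and a sharp timescale in the vortices

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations by Sandulescu et al. (2007) attributed plankton blooms in the vortices behind an island to long residence times near the coast and to confinement in the vortices. We prove quantitative versions of this mechanism for the full nutrient–phytoplankton–zooplankton equations. Let $r$ be the net growth rate of phytoplankton and $D$ a small eddy diffusivity. In a periodic flow, coastal waters become self-sustaining at the sharp threshold $r\sim\Lambda_0(a^2D)^{1/3}$, where $a$ is determined by the mean shear at the coast and $\Lambda_0$ is a universal number. Filaments leaving the coast carry a concentration that does not vanish with $D$. In a long-lived vortex with differential rotation $\sigma$, such a filament produces a bloom that covers a streamline at time $(\pi/(\sigma\sqrt{rD}))^{1/2}$, however poor the trapped water is. Finally, at the published Canary Islands parameters, we prove that phytoplankton persists with no upwelling and no inflow of plankton or nutrients.

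## 1 Introduction

Plankton in an open current can form a lasting patch only if it multiplies before it is carried away. Comparing growth with physical loss is a classical idea (Kierstead and Slobodkin, 1953). Stirring can change the outcome, and sustained activity has been found in several open flows (Károlyi et al., 1999; Hernández-García and López, 2004; Straube and Pikovsky, 2007).

Island wakes are a natural example. Sandulescu et al. (2007, 2008) simulated a three-component food chain in a kinematic model of the Canary wake. With an inflow at one percent of the ambient concentrations, they found blooms inside the vortices. They explained these by enrichment near the island, transport along filaments, and confinement in the vortices. Their evidence was a comparison of measured residence times with the growth time of a well-mixed population. Jaccod et al. (2021) later studied the ratio of flow and growth times in simulations of a turbulent wake.

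For passive tracers, the effect of a no-slip wall is better understood. Haller (2004) related separation in periodic flows to the zeros of the mean wall shear. Gouillart et al. (2008) obtained a decay rate of order $D^{1/3}$ in a map model. Linga et al. (2026) found this rate, including its prefactor, at a steady upstream stagnation point. The winding of a reaction front by a vortex has been studied in combustion (Marble, 1985; Peters and Williams, 1989).

Our aim is to replace the comparison of timescales by theorems for the nonlinear plankton model. We determine when the coast is a source of plankton and when a seeded vortex blooms, in both cases with matching upper and lower bounds. We also show that the population needs no continuing inoculum from the open ocean. To our knowledge these results are new. The one-dimensional eigenvalue $\Lambda_0$ that enters them is that of Linga et al. (2026).

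Section 2 describes the model. Section 3 follows the plankton from the coast, along the filaments and into the vortices, and then treats the Canary parameters. Section 4 discusses the results and their limits. Two longer proofs are given in the appendices.

## 2 General framework: flow, food chain and boundary conditions

### 2.1 The hydrodynamic model

An incompressible planar flow $\mathbf v$ occupies a smooth, bounded, connected region around an island and vanishes on the coast. In Secs. 3.2–3.5 the flow is smooth in space with uniformly bounded derivatives, and these are Lipschitz in time. We write

$$\mathcal T=\partial_t+\mathbf v\cdot\nabla,\qquad L=\mathcal T-D\nabla^2 .$$

Let $s$ be arclength along the coast and $n$ the distance from it. No-slip and incompressibility give

$$\mathcal Ts=2b(s,t)\,n+O(n^2),\qquad \mathcal Tn=-b_s(s,t)\,n^2+O(n^3), \tag{1}$$

where $2b$ is the wall shear.

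Section 3.6 concerns the specific flow of Jung et al. (1993), as adapted by Sandulescu et al. (2006, 2007). In units of 25 km and 30 days, the island is the unit disc and $\mathbf v=(\Psi_y,-\Psi_x)$. The stream function is $\Psi=fg$, with $f=1-e^{-n^2}$ and

$$g=18.66\,y\left(1-e^{-(x-1)^2-y^2}\right)+200\sum_{i=1}^2(-1)^i\sin\frac{\pi d_i}{6}\,e^{-(x-1-d_i)^2-(y-y_i)^2}+g_E. \tag{2}$$

Here $d_1=6(t \bmod 1)$ and $d_2(t)=d_1(t-\frac12)$. The Ekman term $g_E$ vanishes for $x<1$ and contributes a bounded velocity. We allow arbitrary measurable vortex paths $y_i(t)$, which includes every realization of the random paths in the original model.

### 2.2 The biological model

Nutrients $N$, phytoplankton $P$ and zooplankton $Z$ interact through

$$
\begin{aligned}
F_N&=S(N_0-N)-\frac{\beta NP}{k_N+N}+\mu_N\left[(1-\gamma)HZ+\mu_PP+\mu_ZZ^2\right],\\
F_P&=\Gamma(N)P-HZ,\\
F_Z&=\gamma HZ-\mu_ZZ^2,
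\end{aligned}
$$

where

$$\Gamma(N)=\frac{\beta N}{k_N+N}-\mu_P,\qquad H=\frac{\alpha\eta P^2}{\alpha+\eta P^2}.$$

The vertical mixing rate satisfies $0<S_l\le S(\mathbf x)\le S_h$. All parameters lie in a fixed compact set of positive values with $\gamma,\mu_N<1$. The net growth rate in nutrient-rich water is

$$r=\Gamma(N_0)>0 .$$

It may depend on $D$ in Sec. 3.3 and is fixed elsewhere.

### 2.3 The coupled model

The concentrations obey

$$LN=F_N,\qquad LP=F_P,\qquad LZ=F_Z, \tag{3}$$

with no flux through the coast. On the open boundary we prescribe nonnegative values, possibly zero. These values and the nonnegative initial data are bounded by a fixed constant. We assume $P(\cdot,0)\not\equiv0$, so that for $t>0$ we have $P>0$ away from the open boundary.

We use the maximum principle, local boundedness and the Harnack inequality for parabolic equations (Lieberman, 1996). Solutions are nonnegative, and

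$$LZ\le\gamma\alpha Z-\mu_ZZ^2,\qquad L(N+P)\le S_hN_0+\mu_ZZ^2-S_lN-(1-\mu_N)\mu_PP .$$

All three concentrations are therefore bounded independently of $D$ and of the flow. In particular,

$$LP\ge-MP \tag{4}$$

for a constant $M$. Below, $C$ denotes constants independent of $D$.

## 3 The mechanism of localized plankton blooms

### 3.1 Plankton growth

System (3) has no comparison principle. We first enclose it between two scalar inequalities.

Call $\underline N\le N_0$ a *nutrient floor* in a region, for $t\ge0$, if

$$L\underline N\le S_l(N_0-\underline N),$$

with $\partial_n\underline N\ge0$ on the coast and $\underline N\le0$ on the rest of the boundary of the region.

**Lemma 1.** *The quantity $V=(N-N_0)_++P+Z$ satisfies*

$$LV\le rV. \tag{5}$$

*There is also $q>0$ such that, wherever a nutrient floor is nonnegative,*

$$LP\ge\left[\Gamma(\underline N)-CP^q-Ce^{-S_lt}\right]P. \tag{6}$$

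*Proof.* By convexity, $L(N-N_0)_+\le\mathbf 1_{N>N_0}F_N$ in the weak sense. Where $N>N_0$ we have $F_N+F_P+F_Z\le0$. Elsewhere $F_P+F_Z\le rP$. This proves (5).

Take $q=\min(1,S_l/(2M))$. Concavity and (4) give $LP^q\ge-\frac12S_lP^q$. Consider

$$E=\underline N-N-CP^q-N_0e^{-S_lt}.$$

Where $E>0$ we have $N<N_0$, and hence $LN\ge S_l(N_0-N)-\beta P$. At such points

$$(L+S_l)E\le\beta P-\tfrac12CS_lP^q\le0$$

for large $C$, because $P$ is bounded. The maximum principle gives $E\le0$. Since $\Gamma$ is increasing and Lipschitz, and $HZ\le CP^2$, (6) follows. ∎

Thus a sparse population cannot exhaust its nutrients. To use this, call a function $0\le w\le1$ a *patch with margin* $\kappa>0$ if

$$Lw\le\left[\Gamma(\underline N)-\kappa\right]w\quad\text{where } w>0 .$$

We require $w$ to vanish outside the set where the floor is defined and nonnegative, and to satisfy $\partial_nw\ge0$ on the coast.

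**Lemma 2.** *Let $w$ be a patch with margin $\kappa$, and let $0<\kappa'<\kappa$. There are $p_*,t_*>0$, depending only on $\kappa-\kappa'$ and the constants in (6), with the following property. If $P\ge pw$ at a time $t_1\ge t_*$, then*

$$P\ge\min\left(p_*,\,pe^{\kappa'(t-t_1)}\right)w\qquad\text{for } t\ge t_1 .$$

*Proof.* Choose $p_*$ and $t_*$ so that $Cp_*^q+Ce^{-S_lt_*}\le\kappa-\kappa'$. The claimed lower bound is a subsolution for the operator $L-\Gamma(\underline N)+\kappa-\kappa'$. Wherever $P$ lies below it, $P\le p_*$, so $P$ is a supersolution by (6). The maximum principle applies. ∎

The coast always has a nutrient floor. By (1), $L(n^2)\ge-Cn^3-CD$. Hence

$$\underline N=N_0\left[1-(n^2+C_1D)/\delta_*^2\right]$$

is a floor in $n<\delta_*$, for a small $\delta_*$ and a large $C_1$. Where it is nonnegative,

$$\Gamma(\underline N)\ge r-C(n^2+D). \tag{7}$$

We also need a standard front profile (cf. Aronson and Weinberger, 1978). Given $0<c<2\sqrt r$, choose $r_1$ with $c^2/4<r_1<r$. Let $F(\xi)$ be a multiple of $e^{c\xi/2}\sin(\xi\sqrt{r_1-c^2/4})$ between $0$ and its first maximum $\xi_1$, normalized by $F(\xi_1)=1$. Put $F=0$ for $\xi<0$ and $F=1$ for $\xi>\xi_1$. For a function $\xi(\mathbf x,t)$ we then have, on $0<\xi<\xi_1$,

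$$LF(\xi)=\left(L\xi-cD|\nabla\xi|^2\right)F'+r_1D|\nabla\xi|^2F,\qquad F'\ge0. \tag{8}$$

### 3.2 The residence time of water at the coast

In this subsection and the next, the flow has period one. Put $B(s)=\int_0^1b(s,t)\,dt$. We assume that $B$ has zeros and that they are simple. By (1), a zero with $B'>0$ is an attachment point and a zero with $B'<0$ is a separation point. Define

$$a=\min_{B(s)=0}|B'(s)|.$$

Let $\lambda_\delta$ be the principal eigenvalue of $L$ in the strip $0<n<\delta$, with no flux at $n=0$ and absorption at $n=\delta$. It has a positive periodic eigenfunction, it is shared by the adjoint problem, and it is the long-time decay rate of a tracer in the strip (Hess, 1991). So $1/\lambda_\delta$ is the coastal residence time.

Let $\Lambda_0$ be the lowest eigenvalue of

$$-u''+\left(\xi+\tfrac14\xi^4\right)u=\Lambda u,\qquad \xi>0,\quad u'(0)=0. \tag{9}$$

Linga et al. (2026) computed $\Lambda_0\simeq1.241$ from an equivalent equation.

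**Theorem 1.** *There is $\delta_0>0$ such that, for every fixed $0<\delta\le\delta_0$,*

$$\lambda_\delta=(1+o(1))\,\lambda_*\quad\text{as } D\to0,\qquad \lambda_*=\Lambda_0(a^2D)^{1/3}.$$

*Moreover, for each $\nu>0$ and small $D$, the eigenvalue is at most $(1+\nu)\lambda_*$ already on a strip of width $C_\nu D^{1/3}$.*

The proof is in Appendix A. The residence time is set by the weakest zero of the mean shear, whether the flow attaches or separates there. The oscillating part of the shear does not enter at leading order.

### 3.3 The interplay of growth and coastal residence times

**Theorem 2.** *Fix $0<\nu<1$ and $0<\delta\le\delta_0$. For all sufficiently small $D$:*

*(a) If $r\ge(1+\nu)\lambda_*$, then*

$$\liminf_{t\to\infty}\ \min_{n=0}P\ge p_D>0,$$

*where $p_D$ does not depend on the initial data or the inflow.*

*(b) If $r\le(1-\nu)\lambda_*$, then*

$$\limsup_{t\to\infty}\ \max_{n\le\delta}V\le C_D\limsup_{t\to\infty}\ \max_{n=\delta}V .$$

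*In particular, the coastal population dies out if the offshore water supplies no plankton and has $N\le N_0$.*

*Proof.* (a) Let $w$ be the principal eigenfunction, with maximum one, of a strip of width $CD^{1/3}$ whose eigenvalue is at most $(1+\nu/2)\lambda_*$. On this strip (7) gives $\Gamma(\underline N)\ge r-O(D^{2/3})$. Thus $w$ is a patch with margin $\nu\lambda_*/4$. Since $P$ is positive on the closed strip, Lemma 2 applies.

(b) By Theorem 1, $r<\lambda_\delta$. Hence $LE=rE$ has a positive periodic solution with no flux at the coast and $E=1$ at $n=\delta$. Suppose that eventually $V\le A$ at $n=\delta$. By (5), $(V-AE)_+$ then decays at least at the rate $\lambda_\delta-r$. We may take $C_D=\max E$. ∎

The coast therefore changes from a sink to a source at $r\sim\lambda_*$. For a fixed flow, however fast, this threshold tends to zero with $D$.

### 3.4 The export of plankton along filaments

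We now fix $r$ and drop the assumption of periodicity. The next result shows that dilution does not destroy the filaments that leave the island.

**Theorem 3.** *There are $c_0,\delta_1>0$, and for each $T\geq0$ a number $p_T>0$, such that the following holds for small $D$. Suppose that a fluid particle $\mathbf X$ lies in the belt $n\le c_0D^{1/4}$ at a sufficiently late time $t'$, and stays in $n\le\delta_1$ until a time $t''$. Then*

$$P(\mathbf x,t)\ge p_T\qquad\text{for } |\mathbf x-\mathbf X(t)|\le\sqrt D,\quad t'\le t\le t''+T,$$

*as long as the particle stays at distance at least $\delta_1$ from the open boundary. The number $p_T$ is independent of $D$, of $t''-t'$, of the initial data and of the inflow.*

How late $t'$ must be may depend on $D$ and on the solution. In a periodic flow the theorem covers every bounded piece of a material line issuing from a separation point, because its particles approach the coast in backward time.

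**Lemma 3.** *Let $\mathbf X$ stay at distance $\gg\sqrt D$ from the boundaries during an interval of length $T\ge1$. Let $J$ bound the norms of its deformation matrices on that interval. Let $w$ solve $Lw=0$ in the tube $|\mathbf x-\mathbf X|<R\sqrt D$, vanish on its side, and start as the indicator of the disc of radius $\sqrt D$.*

*Given $A$, for large $R$ and small $D$ we have $w\ge c_A/(TJ^2)$ on the final disc of radius $A\sqrt D$. The constant $c_A>0$ depends only on $A$ and $\sup|\nabla\mathbf v|$.*

*Proof.* In the variable $\boldsymbol\zeta=(\mathbf x-\mathbf X)/\sqrt D$, the diffusivity is one and the drift is linear up to $O(\sqrt DR^2)$. Let $\mathsf M(t,t')$ be the deformation matrix. For the linear drift in the whole plane, the kernel from $\boldsymbol\zeta'$ is Gaussian, with mean $\mathsf M(T,0)\boldsymbol\zeta'$ and covariance

$$\Sigma=2\int_0^T\mathsf M(T,t)\mathsf M(T,t)^{\mathsf T}dt\le2TJ^2I .$$

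The last unit of time gives $\Sigma\ge I/C$. The first gives $\Sigma\ge\mathsf M(T,0)\mathsf M(T,0)^{\mathsf T}/C$. The Gaussian exponent is therefore bounded for $|\boldsymbol\zeta'|\le1$ and $|\boldsymbol\zeta|\le A$, which proves the estimate for this kernel. The errors from the side of the tube and from the nonlinear drift vanish uniformly on letting $D\to0$ and then $R\to\infty$. ∎

*Proof of Theorem 3.* Take $c=\sqrt r$ and $\xi=(3c_0D^{1/4}-n)/\sqrt D$ in (8). Where $\xi\ge0$, (1) gives $|L\xi|\le Cc_0^2+O(\sqrt D)\le c$ for small $c_0$. Also $D|\nabla\xi|^2=1$. By (7), $F(\xi)$ is a patch whose margin is independent of $D$. Lemma 2 shows that eventually $P$ exceeds a fixed positive constant on $n\le2c_0D^{1/4}$.

Next consider a time block of length $T_0$ that the particle spends outside the belt but within $n\le\delta_1$. At a point of the coast, $\nabla\mathbf v$ is a shear of fixed direction, so its deformation grows at most linearly. The particle moves a distance $O(\delta_1T_0)$ during the block. Gronwall's inequality therefore gives $J\le CT_0$ when $\delta_1$ is small in terms of $T_0$. Lemma 3 with $A=1$ then gives the final bound $1/(CT_0^3)$.

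Fix $T_0$ with $e^{rT_0/2}\ge CT_0^3$. Then fix $\delta_1$, so small that also $\Gamma(\underline N)\ge3r/4$ on $n\le2\delta_1$. If the block ends at $t_e$, the function $e^{r(t-t_e)/2}w$, with $w$ from Lemma 3, is a patch with margin $r/4$. By Lemma 2, a bound $P\ge p$ on the initial disc is reproduced on the final disc whenever $p\le p_*e^{-rT_0/2}$. It thus survives any number of blocks.

Given $t$, consider the last time up to $t$ at which the particle was in the belt. If this was at most one time unit earlier, its disc still lies in $n\le2c_0D^{1/4}$. Otherwise, use blocks from that time for as long as they end before $\min(t'',t-1)$. The remaining interval has length between $1$ and $T+T_0+1$. On it, (4) and Lemma 3 lose only a factor depending on $T$. ∎

### 3.5 The bloom time inside a vortex

Suppose that such a filament has been captured by a long-lived vortex, and restart the clock. In a frame translating with the vortex, we assume that the flow is steady on a ring of closed streamlines away from the boundaries. The streamlines need not be circular.

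Label them by a smooth coordinate $\rho$ with $0<|\nabla\rho|\le1$, and let $\omega(\rho)$ be $2\pi$ divided by the period of revolution. We study the streamline $\rho=0$ and assume that

$$\sigma=\left\langle|\nabla\omega|^2\right\rangle^{1/2}>0$$

there. The brackets denote the time average over one revolution.

At $t=0$ the filament is a smooth curve crossing the ring transversally. Let $\theta$ be the phase of revolution measured from this curve. Then $\vartheta=\theta-\omega t$ is conserved by fluid particles, and the advected curve is $\vartheta=0$. We assume that initially

$$P\ge p_0\ \text{ within distance }\sqrt D\text{ of the curve},\qquad P\ge\varepsilon\ \text{ in the whole ring}.$$

The first condition is the conclusion of Theorem 3. As $D\to0$, the ring, the curve and $p_0>0$ are fixed. The background $\varepsilon\ge0$ tends to zero and may vanish. Define

$$T_{\rm bio}=\frac1r\ln\frac1\varepsilon,\qquad T_{\rm wind}=\left(\frac{\pi}{\sigma\sqrt{rD}}\right)^{1/2}. \tag{10}$$

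**Theorem 4.** *Fix $0<\nu<1$, and let $t=t(D)\to\infty$ with $t=O(D^{-1/4})$. On the streamline $\rho=0$, with $\vartheta\in[-\pi,\pi]$, the following holds as $D\to0$.*

*(a) $P$ is bounded below by a positive constant, independent of $D$ and $\varepsilon$, on the arc*

$$|\vartheta|\le(1-\nu)\,\pi\,(t/T_{\rm wind})^2 .$$

*If $t\ge(1+\nu)T_{\rm bio}$, this holds on the whole streamline.*

*(b) Suppose also that initially $V\le C\varepsilon$ for $|\theta|\ge\vartheta_0$, where $\vartheta_0\to0$. If $t\le(1-\nu)T_{\rm bio}$, then $P\to0$ uniformly on*

$$|\vartheta|\ge\pi\,(t/T_{\rm wind})^2+\nu .$$

Under the hypothesis of (b), the blooming fraction of the streamline thus grows as $(t/T_{\rm wind})^2$. The bloom is complete at

$$T_{\rm bloom}=(1+o(1))\min(T_{\rm bio},T_{\rm wind}). \tag{11}$$

*Proof.* **Confinement.** For a small fixed $\ell$, put

$$Q_\ell=2\exp\left(3rt-\ell\sqrt{r/D}\right)\cosh\left(\rho\sqrt{r/D}\right).$$

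Then $LQ_\ell\ge(2r-O(\sqrt D))Q_\ell\ge rQ_\ell$, and $Q_\ell\ge1$ at $|\rho|=\ell$. For $t=O(D^{-1/4})$, $Q_\ell$ tends to zero on $|\rho|\le\ell/2$. In particular, $N_0(1-Q_{2\ell})$ is a nutrient floor, and $\Gamma(\underline N)=r-o(1)$ on $|\rho|\le\ell$.

**Averaging along streamlines.** Put $d=|\nabla\omega|^2/\langle|\nabla\omega|^2\rangle$, which is smooth and positive near $\rho=0$. Since $d-1$ has zero mean on each streamline, there is a smooth $k(\rho,\theta)$ with $\mathcal Tk=d-1$. The clock $\tau=t+t_0+k$, with $t_0$ a large constant, satisfies $\mathcal T\tau=d$. For any function $u$,

$$e^{rk}(L-r)\left(e^{-rk}u\right)=L'u-\left(rd+O(D)\right)u, \tag{12}$$

where $L'=L+2rD\nabla k\cdot\nabla$. Identity (8) also holds with $L'$ in place of $L$. Moreover,

$$|\nabla\vartheta|^2=d\,\sigma^2t^2\,(1+O(\ell))+O(1+t). \tag{13}$$

**Lower bound.** Regard $\vartheta$ as a real variable and the concentrations as periodic in it. Choose $0<c'<c<2\sqrt r$ and put

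$$\xi=\xi_1+\frac{c'\tau}{2}-\frac{|\vartheta|}{\sigma\sqrt D\,\tau}.$$

Near $\vartheta=0$ we have $F(\xi)=1$, so the corner of $|\vartheta|$ is harmless. For $t\ge t_1$ and $0\le\xi\le\xi_1$,

$$L'\xi=d\left[c'+\frac{\xi_1-\xi}{\tau}\right]+O(\sqrt D),\qquad D|\nabla\xi|^2=d\left[1+O\left(\ell+t_1^{-1}+\sqrt D\right)\right].$$

Take $\ell$ small and $t_1$ large, independently of $D$. Then (8) gives $L'F\le r_2dF$ for some $r_2<r$. By (12), a fixed multiple of $(e^{-rk}F(\xi)-Q_\ell)_+$ is a patch with a margin independent of $D$.

At time $t_1$ its support lies within $C\sqrt D$ of the advected curve. There $P\ge p_0/C$, by (4) and Lemma 3. Since $t\to\infty$, Lemma 2 gives a fixed lower bound on $\rho=0$ for $|\vartheta|\le c'\sigma\sqrt D\,\tau^2/2$. Now

$$\sigma\sqrt{rD}\,t^2=\pi(t/T_{\rm wind})^2 ,$$

so choosing $c'$ close to $2\sqrt r$ proves the first claim in (a).

For the second claim use $w=(1-Q_\ell)_+$. It satisfies $Lw\le0$, so it is a patch with margin $r-o(1)$. By (4), $P\ge\varepsilon e^{-Mt_1}w$ at time $t_1$. Apply Lemma 2 with $r/(1+\nu)<\kappa'<r$.

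**Upper bound.** Fix $\sigma'>\sigma$. By (13), for small $\ell$ and large $t_0$ there is $\nu'>0$ such that $|\nabla\vartheta|^2\le(1-\nu')d\,\sigma'^2\tau^2$ for all $t\ge0$. Define

$$\vartheta_f=\vartheta_0+\sigma'\sqrt{rD}\,\tau^2,\qquad E=\sqrt{\frac rD}\;\frac{\vartheta-\vartheta_f}{\sigma'\tau}.$$

In the sector $\vartheta_f<\vartheta<2\pi-\vartheta_f$ we have $E_\tau=-2r-E/\tau$, so $2r\le|E_\tau|\le CD^{-1/2}$. Consequently

$$e^{E}L'e^{-E}=d\,|E_\tau|-\frac{r|\nabla\vartheta|^2}{\sigma'^2\tau^2}+O\left(\sqrt D\,|E_\tau|\right)\ge(1+\nu')rd-O(\sqrt D).$$

By (12), $e^{-rk-E}$ is a supersolution for $L-r$. So is $e^{-rk-\tilde E}$, where $\tilde E$ is obtained by replacing $\vartheta$ with $2\pi-\vartheta$. Since $V$ is bounded and satisfies (5), comparison in the sector gives

$$V\le C\left(e^{-E}+e^{-\tilde E}+Q_\ell+\varepsilon e^{rt}\right).$$

For $\sigma'$ close to $\sigma$, every term tends to zero on the set in (b). ∎

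The time $T_{\rm bio}$ is the growth time of a well-mixed parcel, and it diverges as the water becomes poorer. Equation (11) shows that winding puts a ceiling on the bloom time, independent of the trapped concentration.

### 3.6 On the role of upwelling and inflow

Sandulescu et al. (2007) observed that their blooms survive the removal of the upwelling zone, while plankton was still supplied at the inflow. We show that persistence needs neither source. Their dimensionless parameters are

$$D=0.041472,\quad\beta=19.8,\quad k_N=7.8125,\quad\mu_P=0.9,\quad S_l=0.1944,\quad N_0=125. \tag{14}$$

**Theorem 5.** *Consider (3) with the flow (2) and the parameters (14). For every compact set $\mathcal K$ of the fluid region that avoids the open boundary, there is $p_{\mathcal K}>0$ such that*

$$\liminf_{t\to\infty}\ \min_{\mathcal K}P\ge p_{\mathcal K}.$$

*The constant is independent of the vortex paths, the upwelling zone, the initial data and the inflow. In particular, one may take $S\equiv S_l$ and $N=P=Z=0$ on the open boundary.*

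*Proof.* Appendix B constructs a stationary nutrient floor and a stationary patch with margin $0.36$ at the upstream point of the island. Lemma 2 gives an eventual lower bound near that point. Since $LP/P$ and $\mathbf v$ are bounded, the Harnack inequality extends the bound to $\mathcal K$. ∎

No limit is taken in this theorem, and the grazing and recycling parameters are arbitrary. The source it identifies lies in front of the island, so it does not rely on the chaotic saddle in the wake.

## 4 Conclusions

Each of the three steps proposed by Sandulescu et al. (2007) now has a proved quantitative counterpart. The coast sustains its own population when $r$ exceeds $\Lambda_0(a^2D)^{1/3}$, to leading order. Filaments leave it with a concentration independent of the inflow and of $D$. A vortex crossed by such a filament blooms along a whole streamline at time $\min(T_{\rm bio},T_{\rm wind})$. At the Canary parameters, a single inoculation keeps the wake populated for all time.

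These results have limits. Theorem 2 is sharp for the coastal strip, and a wake that traps plankton or returns it to the coast could sustain a population at smaller $r$. Theorem 4 assumes that the filament has been captured and that the vortex survives until the time considered. It is an asymptotic law for long-lived vortices, not a numerical prediction for the one-period vortices of (2). Finally, our lower bounds establish where and when plankton becomes established, but they do not give the peak height of a bloom.

## Appendix A: Proof of Theorem 1

### Coordinates and profiles

Put $h=D^{1/3}$ and $\tilde b=\int_0^t(b-B)\,dt'$, which is periodic. Define

$$z=s-2\tilde bn,\qquad m=n+\tilde b_sn^2,\qquad \xi=m/h .$$

By (1),

$$\mathcal Tz=2Bn+O(n^2),\qquad \mathcal Tm=-B'n^2+O(n^3). \tag{A1}$$

After reversal of time, the adjoint $L^*$ has the same form as $L$, with $B$ replaced by $-B$. Taking the adjoint therefore exchanges attachment and separation points and preserves the eigenvalue.

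Consider the initial value problem

$$\varphi''+a\xi^2\varphi'+\Lambda\varphi=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0. \tag{A2}$$

The substitution $u=e^{a\xi^3/6}\varphi$ and a rescaling lead to (9). Put $\Lambda_a=\Lambda_0a^{2/3}$. By Sturm's theorem, $\varphi$ changes sign if $\Lambda>\Lambda_a$ and stays positive if $0<\Lambda<\Lambda_a$.

In the second case,

$$\varphi'(\xi)=-\Lambda\int_0^\xi e^{a(\zeta^3-\xi^3)/3}\varphi(\zeta)\,d\zeta ,$$

so $\varphi$ decreases. The equation has two independent solutions asymptotic to $1$ and to $\xi^{-2}e^{-a\xi^3/3}$. If $\varphi$ tended to zero, $u$ would be an eigenfunction below the lowest eigenvalue. Hence $\inf\varphi>0$. It follows that $p=-\varphi'/\varphi$ is bounded and

$$0\le\xi^2p\le C\min(1,\xi). \tag{A3}$$

### Upper bound

Passing to the adjoint if necessary, assume $B(0)=0$ and $B'(0)=a$. On smooth functions of $(z,\xi)$ with $\xi$ bounded, (A1) gives

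$$L=h\mathcal A+O(h^2),\qquad \mathcal A=2B(z)\xi\,\partial_z-B'(z)\xi^2\partial_\xi-\partial_\xi^2 .$$

Fix $\Lambda>\Lambda_a$. In (A2), replace both the right-hand side and the initial slope by a small $\iota>0$. The new solution $\varphi$ is still negative at some point $Y$. On the box $|z|\le\ell$, $0\le\xi\le Y$, with $\ell$ small,

$$(\mathcal A-\Lambda)\varphi=-\iota+(a-B')\xi^2\varphi'\le-\iota/2 .$$

Let $E=\exp[K(z^2-\ell^2/2)-\Lambda\xi^2]$. Then

$$(\mathcal A-\Lambda)E=\left[4K\xi zB+2\Lambda B'\xi^3+\Lambda-4\Lambda^2\xi^2\right]E .$$

For large $K$ this is nonnegative when $|z|\ge\ell/2$. When $|z|\le\ell/2$ it is at least $-4\Lambda^2Y^2e^{-K\ell^2/4}\ge-\iota/4$.

Fix a large $K$ and put $w=\varphi-E$. This function is positive at the origin and negative on the top and sides of the box. For small $h$ it satisfies $Lw\le\Lambda hw$, and on the coast $\partial_nw=\iota/h+O(1)>0$. Thus $w_+$, extended by zero, is a nonzero periodic subsolution. Every strip containing the box has eigenvalue at most $\Lambda h$. The box has width $O(h)$, so both upper bounds in the theorem follow.

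### A supersolution away from the separation points

Choose a smooth function $G_0(s)$ that equals $0$ at attachment points and $3$ at separation points, with $G_0'/B$ smooth and positive. This is possible because the two kinds of point alternate.

Let $U^+$ and $U^-$ be the parts of the strip above small fixed arcs around the attachment and separation points, respectively. Put

$$G=G_0(z)-C_0m,\qquad C_0>\max|2\tilde bG_0'| .$$

Then $\partial_nG<0$ on the coast. If the arcs and $\delta_0$ are small, then $\pm B'\ge a/2$ on $U^\pm$, $G\le1$ on $U^+$, and $G\ge2$ on $U^-$.

By (A1), outside $U^-$,

$$\mathcal TG=2nBG_0'+C_0B'n^2+O\left(n^2|B|+n^3\right)\ge\left(nB^2+n^2\right)/C. \tag{A4}$$

On $U^+$ this follows from $B'\ge a/2$ and Young's inequality. Outside $U^+\cup U^-$, $|B|$ is bounded below and the first term dominates. These choices fix $\delta_0$ in terms of the flow alone.

Fix $0<\Lambda_2<\Lambda_1<\Lambda_a$. Let $\varphi$ solve (A2) with $\Lambda=\Lambda_1$, and put

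$$W_K=e^{KG}\varphi(\xi),\qquad1\le K\le h^{-1/2}.$$

Then $\partial_nW_K<0$ on the coast. Using (A1)–(A3) and $|\nabla m|^2=1+O(n)$, we find

$$\frac{LW_K}{W_K}=K\,\mathcal TG+h\left[\Lambda_1+(B'-a)\xi^2p+O(n)\right]+O(h^{3/2}).$$

The last term contains the remaining diffusion terms, which are $O(h^2K+h^3K^2)$.

Outside $U^-$ we have $(a-B')_+\le C|B|$, by the definition of $a$. Since $\min(h,n)\le\sqrt{hn}$, (A3) bounds the negative contribution of the bracket by

$$C\sqrt{hn}\,|B|+Chn\le\tfrac12(\Lambda_1-\Lambda_2)h+C\left(nB^2+n^2\right).$$

By (A4), there is therefore a constant $K_0$ such that, for small $h$,

$$LW_K\ge\Lambda_2hW_K\quad\text{outside }U^-,\qquad K_0\le K\le h^{-1/2}. \tag{A5}$$

### Lower bound

Let $\Phi>0$ be the principal eigenfunction. Suppose that $\lambda_\delta\le\Lambda_3h$ for some $\Lambda_3<\Lambda_2$, along a sequence $h\to0$. Integrals below are over the strip and one period.

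First take $K=h^{-1/2}$. By (A5) and the maximum principle, $\Phi/W_K$ attains its maximum in the closure of $U^-$. The values of $G$ on $U^+$ and $U^-$ then give

$$\sup_{U^+}\Phi\le Ce^{-h^{-1/2}}\sup\Phi. \tag{A6}$$

Next apply the same construction to $L^*$, with a fixed large $K$. It gives a function $W^*$ bounded above and below by positive constants. Outside $U^+$ it satisfies $L^*W^*\ge\Lambda_2hW^*$, and everywhere $|L^*W^*|\le C$. The boundary terms in Green's formula are nonnegative, because $\partial_nW^*\le0$ at $n=0$ and $\partial_n\Phi\le0$ at $n=\delta$. Hence $\lambda_\delta\iint\Phi W^*\ge\iint\Phi L^*W^*$, which implies

$$h\iint\Phi\le C\sup_{U^+}\Phi. \tag{A7}$$

Finally, measure both space and time in units of $D$. The equation for $\Phi$ then has unit diffusivity and bounded coefficients, so local boundedness gives

$$\sup\Phi\le CD^{-3}\iint\Phi. \tag{A8}$$

Together, (A6)–(A8) imply $1\le Ch^{-10}e^{-h^{-1/2}}$, which is false for small $h$. Since $\Lambda_3<\Lambda_a$ was arbitrary, the theorem follows. ∎

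## Appendix B: An explicit patch for the Canary parameters

Write $x=-\rho\cos\phi$ and $y=\rho\sin\phi$, where now $\rho=1+n$. Put

$$\xi=8n,\qquad\chi=\cos(3.2\phi).$$

We work in the sector $0\le\xi\le4$, $|\phi|\le\pi/6.4$. There $1-x\ge X:=1.877$, and the Ekman term vanishes.

### The velocity

A vortex with offset $d$ has amplitude at most $100\pi d/3$ and lies at distance at least $X+d$, whatever its transverse position. Its contribution to $g$ is thus at most $3.1\,d\,e^{-2Xd}$ in size. Its contribution to $\nabla g$ is at most $6.2\,d(X+d)e^{-2Xd}$. One of the two offsets is at least $3$. Maximizing over $d$, the two vortices together contribute at most $0.31$ to $|g|$ and $1.4$ to $|\nabla g|$.

The shielding factor in (2) is $1-e^{-\rho^2-2\rho\cos\phi-1}$. It lies between $0.976$ and $1$, increases with $\rho$, and decreases with $|\phi|$. From $\dot\rho=-fg_\phi/\rho$ and $\rho\dot\phi=(fg)_\rho$ we get

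$$-\dot\rho\le20.1\,n^2,$$

$$-\operatorname{sgn}(\phi)\,\rho\dot\phi\le f'\,(0.31-18.2|\sin\phi|)+f\,(1.4-18.2|\sin\phi|).$$

The last expression can be positive only for $|\phi|<0.08$. There $|\chi'/\chi|\le10.5|\sin\phi|$. Since $f'\le1$ and $f\le1/4$,

$$\frac{L\chi}{\chi}\le10.24D+10.5\,\frac{0.31^2+1.4^2/4}{4\cdot18.2}\le0.52. \tag{B1}$$

For a decreasing function $R(\xi)$,

$$LR\le-64D\,R''+\left(2.52\,\xi^2+0.332\right)|R'|,\qquad 64D=2.654208. \tag{B2}$$

Radial and angular gradients are orthogonal, so products of such functions produce no cross term.

### The nutrient floor

Take

$$\underline N=7\left(e^{-\xi^2/3}-e^{-16/3}\right)\chi .$$

By (B1) and (B2),

$$(L+S_l)\underline N\le7\chi\,e^{-\xi^2/3}\left(2.49+0.23\xi-1.17\xi^2+1.68\xi^3\right).$$

The exponential series and $\xi^2(\xi^2-4.5)^2\ge0$ give

$$3.45\,e^{\xi^2/3}\ge3.45+0.71\xi^2+0.38\xi^4 .$$

This quartic exceeds the cubic above by

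$$\left(0.96-0.23\xi+0.02\xi^2\right)+\xi^2\left(1.86-1.68\xi+0.38\xi^2\right).$$

Both quadratics have negative discriminant, so the difference is positive. Hence

$$(L+S_l)\underline N\le24.15<24.3=S_lN_0 .$$

The boundary conditions hold, so $\underline N$ is a nutrient floor.

For $\xi\le2$ we have $\underline N\ge6.87\,e^{-\xi^2/3}\chi$. Also $\Gamma(6.87)>8.36$ and $N\Gamma'(N)\le\beta/4=4.95$. Put $j=\tan^2(3.2\phi)$. Bounding the logarithm by its tangent at $j=0.6$ gives

$$-4.95\ln\chi=2.475\ln(1+j)\le0.24+1.6j .$$

Therefore

$$\Gamma(\underline N)\ge8.12-1.65\,\xi^2-1.6j. \tag{B3}$$

### The patch

On $\xi\le2$ take

$$w=R\,\chi^3,\qquad R=\left(1-\xi^2/4\right)^4 .$$

Put $u=1/(4-\xi^2)$. Then $u\ge1/4$ and $\xi\le3.08u$. Using also $2.66\xi\le0.36+5\xi^2$, we obtain from (B2)

$$
\begin{aligned}
\frac{LR}{R}&\le u\left(21.24+2.66\xi+20.16\xi^3-127.4\,\xi^2u\right)\\
&\le u\left(21.6-11.2\,\xi^2\right)\le5.4-1.45\,\xi^2 .
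\end{aligned}
$$

Since $\rho\le1.25$ on the support of $w$, (B1) gives

$$\frac{L\chi^3}{\chi^3}=3\,\frac{L\chi}{\chi}-\frac{61.44\,D\,j}{\rho^2}\le1.56-1.6j .$$

Combining these estimates with (B3), we find

$$\Gamma(\underline N)-\frac{Lw}{w}\ge1.16-0.2\,\xi^2\ge0.36$$

wherever $w>0$. Also $\partial_nw=0$ on the coast, and $w$ vanishes on the other sides of its support. Thus $w$ is a patch with margin $0.36$. ∎
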